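\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\Ls}{\mathrm{Ls}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}\,}

\title{Isolating the Gluon Polarization in\\ Massive Lepton Pair Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that weights in the lepton decay angles remove quark-antiquark
annihilation from polarized Drell-Yan production at large transverse momentum,
however small the polarized gluon density may be. The weighted two-spin
asymmetry equals the gluon polarization times a quark polarization that is
measurable in deep-inelastic scattering. For three light flavors and at leading
power, this identity holds to all orders in $\alpha_s$ for inclusive production
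near threshold. It holds through next-to-next-to-leading order at general
momentum fractions if the recoil jet is observed and further jets are vetoed.
The weights are given in closed form at next-to-leading order.
\end{abstract}

\section{Introduction}

A lepton pair of mass $Q$ and large transverse momentum $Q_T$, produced in
$p+p\to\gamma^*+X$, comes at lowest order from Compton scattering,
$q+g\to\gamma^*+q$, or from annihilation, $q+\bar q\to\gamma^*+g$.
Berger, Gordon and Klasen~\cite{BGK} found that the first subprocess dominates
for $Q_T>Q/2$ and supplies about 80\% of the rate at $Q_T\simeq Q$. They
proposed the longitudinal asymmetry $A_{LL}$ as a measure of the polarized gluon
density $\Delta G$, and computed it at leading order. They also identified the
weakness of the method. When $\Delta G$ is small, annihilation competes with
the signal, and $A_{LL}$ says little more than that $\Delta G$ is small.

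The next-to-leading order (NLO) corrections were later obtained for the
non-singlet channel~\cite{CCFG}, and then for all channels by Ravindran, Smith
and van Neerven~\cite{RSN}. To our knowledge theirs remains the most complete
calculation of the polarized $Q_T$ distribution at large $Q_T$. It confirms
Compton dominance for the densities considered. The annihilation term is still
present, and must be subtracted with assumed polarized antiquark densities.

The lepton angles carry more information. Leader and Sridhar~\cite{LS} computed
their distribution for polarized beams at leading order. For unpolarized beams,
Collins~\cite{Collins} showed that lowest-order annihilation gives the angular
coefficient $A_0=Q_T^2/(Q^2+Q_T^2)$ for any parton densities. The difference
between the two subprocesses has been interpreted geometrically and used to
study their relative sizes~\cite{CMPT,Bodek}. The unpolarized angular
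coefficients are known analytically at NLO~\cite{Mirkes,Camarda}.

In this paper we use these angles to replace dominance by an identity that
survives radiative corrections. We construct a weighted asymmetry
$\mathcal A_{LL}$ for which
\begin{equation}
 \mathcal A_{LL}=P_q\,P_G .
 \label{intro}
\end{equation}
Here $P_q$ is the charge-weighted quark polarization in one proton and $P_G$ is
the gluon polarization in the other. There is no annihilation term, and the
hard, soft and final-state corrections all cancel. The helicity amplitudes and
the factorization formulas that we use are taken from the literature. What is
new is the separation of the channels beyond lowest order, the resulting
identity (\ref{intro}), and the explicit NLO weights.

\section{Unpolarized Cross Sections}

In this Section we define three angular moments and show that they separate the
partonic channels. We work in massless QCD with one-photon exchange. Until
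Sec.~4 we take $\sum_f e_f=0$, as for three flavors, so that hard diagrams with
the photon on a closed quark loop cancel.

For the subprocess $a(p_a)+b(p_b)\to\gamma^*(q)+c(p_c)$, put $k_a=p_a$,
$k_b=p_b$, $k_c=-p_c$ and $s_{ij}=2k_i\cdot k_j$. The invariants $s=s_{ab}$,
$t=s_{ac}$ and $u=s_{bc}$ obey $s+t+u=Q^2$ and $tu=sQ_T^2$. In the rest frame
of the pair write $2k_i/Q=(\xi_i,\bm K_i)$. For any permutation $(i,j,m)$ of
$(a,b,c)$,
\begin{equation}
 \xi_i=1-\frac{s_{jm}}{Q^2},\qquad \bm K_i^2=\xi_i^2,\qquad
 \bm K_a+\bm K_b+\bm K_c=0,\qquad
 \kappa\equiv|\bm K_i\times\bm K_j|^2=\frac{4stu}{Q^6}.
\end{equation}
The last relation follows from $\bm K_i\cdot\bm K_j=\xi_i\xi_j-2s_{ij}/Q^2$.
It shows that $\kappa>0$ whenever $Q_T>0$.

Let the unit vector $\bm\ell$ be the lepton direction in this frame. Its
distribution is
$d\sigma/d\Omega=(3/8\pi)(\mathrm{tr}\,W-\bm\ell\cdot W\cdot\bm\ell)$, where
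$W\propto\re\sum\bm J\bm J^*$ is built from the hadronic current. Integration
over the sphere gives $W=\int d\sigma\,(2\cdot\bm 1-5\bm\ell\bm\ell)$. We define
the vector of moments $\bm M=(M_a,M_b,M_c)$ by
\begin{equation}
 M_i=\int d\sigma\,
 \frac{5(\bm K_j\cdot\bm\ell)(\bm K_m\cdot\bm\ell)-2\bm K_j\cdot\bm K_m}{\kappa}
 =-\frac{\bm K_j\cdot W\cdot\bm K_m}{\kappa}.
 \label{mom}
\end{equation}
These are linear combinations of the contractions of $W$ with the beam momenta
used in Refs.~\cite{Mirkes,Camarda}. They are chosen for the following property.
A photon that is transverse with respect to the direction of parton $r$ has
$W\propto W_r\equiv\xi_r^2\bm 1-\bm K_r\bm K_r$, and
\[
 \bm K_j\cdot W_r\cdot\bm K_m=(\bm K_r\times\bm K_j)\cdot(\bm K_r\times\bm K_m).
\]
This vanishes if $r$ is $j$ or $m$. Otherwise it equals $-\kappa$, because the
three vectors sum to zero. Hence $W_r$ has moments $M_i=\delta_{ir}$. We denote
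this unit vector by $\bm e_r$.

Crossing, parity and charge conjugation give every helicity amplitude of the
subprocess from a single one. In the all-outgoing convention it has a quark
$1^+$, a gluon $2^+$, an antiquark $3^-$ and leptons $4^-,5^+$. With
$s_{ij}=\ab{ij}[ji]$, and with couplings and color removed, it reads
\begin{equation}
 A=\frac{\ab{34}^2}{\ab{12}\ab{23}\ab{45}}\,R(\rho),\qquad
 R=c_0+c_1\rho+c_2\rho^2,\qquad
 \rho=\frac{\ab{14}\ab{23}}{\ab{12}\ab{34}} .
 \label{amp}
\end{equation}
This form holds at any number of loops. Indeed
$\ab{45}A\propto\langle4|\slashed J\slashed q|4\rangle$ is a quadratic form in
the spinor $|4\rangle$, and $\ab{34}$ and $\ab{14}$ are independent linear
forms. The $c_k$ depend on
\begin{equation}
 x=s_{13}/Q^2,\qquad y=s_{12}/Q^2,\qquad z=s_{23}/Q^2,\qquad x+y+z=1 .
\end{equation}

We label a channel by the position $n\in\{a,b,c\}$ of the gluon, so that $n=c$
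is annihilation. Let $r$ be the fermion whose all-outgoing helicity is opposite
to that of the gluon, and let $r'$ be the other fermion. Thus
$(1,2,3)=(r',n,r)$. Let $\bm h_{r|n}$ be the moments of the corresponding
squared amplitude, after subtraction of infrared poles. The moments involve only
components of $W$ in the scattering plane, so they are unchanged by parity as
well as by charge conjugation.

At tree level $R=1$. The squared amplitude, summed over lepton helicities, is
then proportional to $(s_{34}^2+s_{35}^2)/|s_{12}s_{23}|$. The numerator is
proportional to $\xi_r^2+(\bm K_r\cdot\bm\ell)^2$, which is the distribution
generated by $W_r$. The denominator is the same for both choices of $r$.
Dropping such common factors, we have
\begin{equation}
 \bm h_{r|n}=\bm e_r+O(\alpha_s).
 \label{born}
\end{equation}
Helicity is conserved along the quark line at every order. The moments for
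incoming partons of equal and of opposite physical helicity are therefore
\begin{equation}
\begin{aligned}
 \bm H_a^{++}&=\bm h_{c|a}, &\qquad \bm H_b^{++}&=\bm h_{c|b}, &\qquad
 \bm H_c^{++}&=0,\\
 \bm H_a^{+-}&=\bm h_{b|a}, & \bm H_b^{+-}&=\bm h_{a|b}, &
 \bm H_c^{+-}&=\bm h_{a|c}+\bm h_{b|c},
\end{aligned}
\label{table}
\end{equation}
with $\bm H^{--}=\bm H^{++}$ and $\bm H^{-+}=\bm H^{+-}$.

Real radiation is included by factorization. We consider two measurements. In
both, $Y$ is the rapidity of the pair and $M_T^2=Q^2+Q_T^2$.

\medskip\noindent
(I) \emph{Inclusive production near threshold.} At fixed $Q$ and $Y$, events are
weighted by $e^{-\nu M_X^2}$, where $M_X$ is the hadronic missing mass and $\nu$
is large. The $k_i$ take their endpoint values, for which $s=S$. The symbols
$B^a$ and $B^b$ below denote Mellin moments of the parton densities, of orders
$N_a=\nu|t|$ and $N_b=\nu|u|$. Factorization holds to all orders in $\alpha_s$,
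up to terms in the coefficient functions that are suppressed by a power of
$N_{a,b}$~\cite{KD,BLS}.

\medskip\noindent
(II) \emph{Production with one jet.} The jet rapidity $Y_J$ fixes the momentum
fractions, $x_{a,b}\sqrt S=M_Te^{\pm Y}+Q_Te^{\pm Y_J}$, and hence the $k_i$.
Events are weighted by $e^{-\nu\mathcal T}$, where $\mathcal T$ is the
1-jettiness in the invariant-mass measure, with dimension of mass squared, and
$\Lambda_{\rm QCD}^2\ll1/\nu\ll Q_T^2$. Now $B^a$ and $B^b$ denote
Laplace-transformed beam functions at $x_a$ and $x_b$~\cite{STW,BPSX}, which
equal the parton densities at lowest order. Factorization holds up to power
corrections in $1/(\nu Q_T^2)$. Glauber exchange modifies it beyond two
loops~\cite{BFH,BHNS}, so we use it only through next-to-next-to-leading order
(NNLO).

\medskip
In both cases each channel is a product of a squared hard amplitude, two
incoming collinear matrix elements, a jet function and a soft function. For
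proton helicities $\Lambda_a,\Lambda_b=\pm$ this gives
\begin{equation}
 \bm M^{\Lambda_a\Lambda_b}=2\sum_nU_n\sum_{(i,j)}e_q^2
 \sum_{\lambda_a,\lambda_b}\bm H_n^{\lambda_a\lambda_b}\,
 B^a_{i,\lambda_a/\Lambda_a}B^b_{j,\lambda_b/\Lambda_b},\qquad
 B_{i,\lambda/\Lambda}=\tfrac12(B_i+\lambda\Lambda\,\Delta B_i).
 \label{fact}
\end{equation}
Here $(i,j)$ runs over the incoming species of channel $n$. The number $U_n$
contains the jet function, the soft function and all common factors.

The formulas of Refs.~\cite{KD,BLS,STW} are usually quoted after sums over
helicities and lepton angles. Leaving these sums undone gives Eq.~(\ref{fact})
for the following reasons. The leptons appear only in the hard amplitude. The
soft function is a matrix element of Wilson lines, which do not depend on spin,
and it is a number because $q\bar qg$ has one color structure. Each collinear
matrix element is diagonal in helicity, because its measurement and its proton
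helicity state, if any, are invariant under rotations about its axis. Finally,
parity makes the jet function the same for both helicities.

Define $\bm H_n=\bm H_n^{++}+\bm H_n^{+-}$ and
$\mathcal F=\sum_qe_q^2(B_q+B_{\bar q})$, and let $B_G$ be the gluon function.
The spin average of Eq.~(\ref{fact}) is
\begin{equation}
 \bm M=\sum_nU_n\mathcal L_n\bm H_n,\qquad
 \mathcal L_a=B_G^a\mathcal F^b,\quad
 \mathcal L_b=\mathcal F^aB_G^b,\quad
 \mathcal L_c=\sum_qe_q^2\,(B^a_qB^b_{\bar q}+B^a_{\bar q}B^b_q).
 \label{unpol}
\end{equation}
At lowest order $\bm H_a=(0,1,1)$, $\bm H_b=(1,0,1)$ and $\bm H_c=(1,1,0)$. The
triple product $\bm H_b\cdot(\bm H_c\times\bm H_a)$ is therefore
$2+O(\alpha_s)$ at every kinematic point, and it can be inverted as a power
series. We may then define a weight $\bm\omega$ that is orthogonal to $\bm H_c$
and $\bm H_a$:
\begin{equation}
 \bm\omega=\frac{\bm H_c\times\bm H_a}{\bm H_b\cdot(\bm H_c\times\bm H_a)},
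 \qquad\qquad
 \bm\omega\cdot\bm M=U_b\,\mathcal F^aB_G^b .
 \label{omega}
\end{equation}
The weighted cross section contains one channel only, Compton scattering on a
gluon from proton $b$.

To evaluate $\bm\omega$ we need the projections $k_j\cdot J$. Since
$q\cdot J=0$, the bilinear form
$\langle\chi|\slashed J\slashed q|\chi'\rangle$ is symmetric, and it is fixed by
its diagonal, Eq.~(\ref{amp}). Up to a constant it equals
\[
 \ab{3\chi}\ab{3\chi'}\left[c_0+\tfrac12c_1(\rho_\chi+\rho_{\chi'})
 +c_2\rho_\chi\rho_{\chi'}\right],
\]
where $\rho_\chi$ is $\rho$ with $|4\rangle$ replaced by $|\chi\rangle$. For
$|\chi\rangle=|j\rangle$ and $|\chi'\rangle=\sum_{i=1}^3|i\rangle[ij]$, the form
is $2Q^2k_j\cdot J$. For $j=1$ the prefactor is $\ab{31}\ab{32}[21]$, and
$(\rho_\chi,\rho_{\chi'})=(0,-(1-z)/y)$. For $j=2$ the prefactor has the
opposite sign, and $(\rho_\chi,\rho_{\chi'})=(-1,z/y)$. The three projections
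sum to zero. They are thus proportional to
\begin{equation}
 \Pi_1=c_0-\frac{1-z}{2y}\,c_1,\qquad
 \Pi_3=\frac{1-y}{2y}\,c_1-\frac zy\,c_2,\qquad
 \Pi_2=-\Pi_1-\Pi_3 .
 \label{proj}
\end{equation}
By Eq.~(\ref{mom}), component $i$ of $\bm h_{r|n}$ is $-\re\Pi_j\Pi_m^*$. This
holds at any order, and $R=1$ reproduces Eq.~(\ref{born}).

The one-loop amplitude is known~\cite{GG,BDK}. In our variables it is
\begin{align}
 R&=1+\frac{\alpha_s}{4\pi}\Big(V+N_cR_1-\frac{R_2}{N_c}\Big),\nonumber\\
 R_1&=\tfrac32\ln z-\eta L_0(z)-\tfrac12\eta^2L_1(z),\qquad
 \eta=1-z+y\rho,\label{loop}\\
 R_2&=-\rho(2+\rho)\big[\Ls(x,z)+yL_0(z)\big]-\tfrac12y^2\rho^2L_1(z)\nonumber\\
 &\quad-y(1+\rho)\big[\rho L_0(x)+(y\rho-z)L_1(x)\big]-\tfrac12z ,\nonumber
\end{align}
where
\[
 L_0(z)=\frac{\ln z}{1-z},\quad L_1(z)=\frac{L_0(z)+1}{1-z},\quad
 \Ls(x,z)=\Li(1-x)+\Li(1-z)+\ln x\ln z-\frac{\pi^2}6 .
\]
Negative values of $x,y,z$ carry $+i0$. The term $V$ contains all poles and all
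scheme dependence. It is independent of $\rho$ and symmetric under
$y\leftrightarrow z$, so it is common to both choices of $r$ and belongs in
$U_n$.

Equation~(\ref{loop}) follows from the three-parton amplitudes in the appendix
of Ref.~\cite{BDK} by the identities
\begin{gather*}
 \ab{13}\ab{24}=(1+\rho)\ab{12}\ab{34},\qquad
 \ab{31}[15]\ab{54}=-Q^2\eta\,\ab{34},\\
 \ab{23}[25]\ab{45}=Q^2(y\rho-z)\ab{34},\qquad
 L_0(1/z)=zL_0(z),\qquad L_1(1/z)=-z-z^2L_1(z).
\end{gather*}
As a check, integration over the lepton angles replaces $\rho$ by $-z/(1-y)$ in
the interference with the tree amplitude. The result agrees with the virtual
correction of Ref.~\cite{ERT}, up to the multiple of the Born term represented
by $V$.

Insert $R_1$ and $R_2$ in Eq.~(\ref{proj}), and call their contributions
$f_{1,2}$ for $\Pi_1$ and $\gamma_{1,2}$ for $\Pi_3$. We find
\begin{align}
 f_1&=\ln z,\qquad\qquad
 \gamma_1=-(1-y)\Big[L_0(z)+\frac12\Big]+\frac{yz}2L_1(z),\nonumber\\
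 f_2&=\frac{1-z}{y}\,\Ls(x,z)+\ln z+\frac{1-z}2L_0(x)
 +\frac{y-xz}2L_1(x)-\frac z2,\label{fg}\\
 \gamma_2&=-\frac xy\,\Ls(x,z)-xL_0(z)+\frac{yz}2L_1(z)
 +\frac{z-x}2L_0(x)+\frac{z-xy}2L_1(x).\nonumber
\end{align}
At $(x,y,z)=(s_{rr'},s_{r'n},s_{rn})/Q^2$, define
\begin{equation}
 f_{r|n}=\frac{\alpha_s}{4\pi}\re\Big(N_cf_1-\frac{f_2}{N_c}\Big),\qquad
 \gamma_{r|n}=\frac{\alpha_s}{4\pi}\re\Big(N_c\gamma_1-\frac{\gamma_2}{N_c}\Big).
\end{equation}
Expanding $-\re\Pi_j\Pi_m^*$ to first order gives
\begin{equation}
 \bm h_{r|n}=(1+2f_{r|n}+\gamma_{r|n})\,\bm e_r
 +\gamma_{r|n}\,(\bm e_{r'}-\bm e_n).
\end{equation}
Now fix the order $(r,r')=(c,b),(c,a),(a,b)$ for $n=a,b,c$ respectively, and set
\begin{equation}
 \delta_n=f_{r|n}-f_{r'|n},\qquad
 \Gamma_n^\pm=\gamma_{r|n}\pm\gamma_{r'|n}.
\end{equation}
After the common factor $1+f_{r|n}+f_{r'|n}+\Gamma_n^+$ is moved into $U_n$,
\begin{align}
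 \bm h_{r|n}+\bm h_{r'|n}&=(1+\delta_n)\bm e_r+(1-\delta_n)\bm e_{r'}
 -\Gamma_n^+\bm e_n,\label{sum}\\
 \bm h_{r|n}-\bm h_{r'|n}&=(1-\Gamma_n^+)(\bm e_r-\bm e_{r'})
 +(\delta_n+\Gamma_n^-)(\bm e_r+\bm e_{r'})-\Gamma_n^-\bm e_n.\label{diff}
\end{align}

By Eq.~(\ref{sum}), the products of the Born weight $\frac12(1,-1,1)$ with
$\bm H_b$, $\bm H_c$ and $\bm H_a$ are $1+\frac12\Gamma_b^+$,
$\delta_c-\frac12\Gamma_c^+$ and $\delta_a-\frac12\Gamma_a^+$. We cancel the
first-order terms with the dual Born basis, $\frac12(1,-1,1)$,
$\frac12(1,1,-1)$ and $\frac12(-1,1,1)$. The NLO weight is
\begin{equation}
 2\bm\omega=\big(1-\tfrac12\Gamma_b^+\big)(1,-1,1)
 -\big(\delta_c-\tfrac12\Gamma_c^+\big)(1,1,-1)
 -\big(\delta_a-\tfrac12\Gamma_a^+\big)(-1,1,1)+O(\alpha_s^2).
 \label{omega1}
\end{equation}

\section{Predictions for Spin Dependence}

We turn to the spin-dependent moments
$\Delta\bm M=\frac12(\bm M^{++}-\bm M^{+-})$. Let
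$\Delta\bm H_n=\bm H_n^{++}-\bm H_n^{+-}$, and define a second weight,
\begin{equation}
 \Delta\bm\omega=\frac{\bm H_c\times\Delta\bm H_a}
 {\Delta\bm H_b\cdot(\bm H_c\times\Delta\bm H_a)} .
 \label{domega}
\end{equation}
Our main result is the following. \emph{For any $Q>0$ and $Q_T>0$, for any
parton densities, and at every order in $\alpha_s$ at which Eq.~(\ref{fact})
holds,}
\begin{equation}
 \mathcal A_{LL}\equiv
 \frac{\Delta\bm\omega\cdot\Delta\bm M}{\bm\omega\cdot\bm M}=P_qP_G,\qquad
 P_q=\frac{\Delta\mathcal F^a}{\mathcal F^a},\qquad
 P_G=\frac{\Delta B_G^b}{B_G^b}.
 \label{main}
\end{equation}

To prove it, take the coefficient of $\Lambda_a\Lambda_b$ in Eq.~(\ref{fact}).
This gives
\begin{equation}
 \Delta\bm M=\sum_nU_n\,\Delta\mathcal L_n\,\Delta\bm H_n ,
\end{equation}
where $\Delta\mathcal L_n$ is $\mathcal L_n$ with each $B$ replaced by
$\Delta B$. The $U_n$ are the same as in Eq.~(\ref{unpol}). At lowest order
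$\Delta\bm H_a=(0,-1,1)$ and $\Delta\bm H_b=(-1,0,1)$. The denominator of
Eq.~(\ref{domega}) is therefore $-2+O(\alpha_s)$, and the weight exists at every
order. Equation~(\ref{table}) gives $\Delta\bm H_c=-\bm H_c$ exactly, so
$\Delta\bm\omega$ is orthogonal to both $\Delta\bm H_c$ and $\Delta\bm H_a$.
Hence
\begin{equation}
 \Delta\bm\omega\cdot\Delta\bm M=U_b\,\Delta\mathcal F^a\Delta B_G^b .
\end{equation}
Division by Eq.~(\ref{omega}) removes $U_b$ and proves Eq.~(\ref{main}).

The weights involve only hard amplitudes. They depend neither on the parton
densities nor on $\nu$, and they are the same functions for measurements (I) and
(II). A change of infrared subtraction multiplies all amplitudes of a channel by
one number, since there is a single color structure~\cite{Garland}. It rescales
$\bm\omega$ and $\Delta\bm\omega$ equally and leaves $\mathcal A_{LL}$
unchanged.

The NLO weight follows from Eqs.~(\ref{sum}) and (\ref{diff}). The products of
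the Born weight $\frac12(-1,1,1)$ with $\Delta\bm H_b$, $\bm H_c$ and
$\Delta\bm H_a$ are
\[
 1-\Gamma_b^+-\tfrac12\Gamma_b^-,\qquad
 -\delta_c-\tfrac12\Gamma_c^+,\qquad
 \delta_a+\tfrac32\Gamma_a^- .
\]
The dual Born basis is now $\frac12(-1,1,1)$, $\frac12(1,1,1)$ and
$\frac12(1,-1,1)$. Therefore
\begin{align}
 2\Delta\bm\omega={}&\big(1+\Gamma_b^++\tfrac12\Gamma_b^-\big)(-1,1,1)
 +\big(\delta_c+\tfrac12\Gamma_c^+\big)(1,1,1)\nonumber\\
 &-\big(\delta_a+\tfrac32\Gamma_a^-\big)(1,-1,1)+O(\alpha_s^2).
 \label{domega1}
\end{align}
The NNLO terms of both weights are fixed by inserting the published two-loop
amplitudes~\cite{Garland,BBLM} in Eq.~(\ref{proj}). We do not write them out.

The point $s=3Q^2$, $t=u=-Q^2$ is instructive. It has $Q_T=Q/\sqrt3$, inside the
region recommended in Ref.~\cite{BGK}. The ordinary Compton asymmetry,
$\hat a_{LL}=(\xi_c^2-\xi_a^2)/(\xi_c^2+\xi_a^2)$, vanishes there, whereas the
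coefficient in Eq.~(\ref{main}) is one. At this point $\delta_c=0$, and in the
annihilation channel
\[
 \re\gamma_1=-\tfrac34,\qquad
 \re\gamma_2=3\,\Li(-2)+\tfrac14(\pi^2-1+5\ln3)\simeq-0.72 .
\]
Thus $\Gamma_c^+\simeq-\alpha_s/\pi$. The Born weight would let annihilation
back in at NLO, and the correction in Eq.~(\ref{domega1}) is needed to remove
it.

In measurement (I), $P_G$ is simply the ratio of moments
$\Delta G(N_b)/G(N_b)$. In measurement (II) it is $\Delta G(x_b)/G(x_b)$ with a
process-independent correction, which we now give. In $4-2\epsilon$ dimensions
the bare one-loop beam function, at virtuality $\tau$ and splitting fraction
$\zeta$, is~\cite{RW}
\[
 \frac{\alpha_s}{2\pi}\,
 \frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}\,
 \tau^{-1-\epsilon}\Big(\frac{\zeta}{1-\zeta}\Big)^{\epsilon}
 \big[P(\zeta)+\epsilon P'(\zeta)\big],
\]
where $P+\epsilon P'$ is the splitting kernel. At $\mu^2=e^{-\gamma_E}/\nu$ the
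Laplace transform turns the factors that contain $\mu$, $\Gamma$ and $\tau$ into
$-1/\epsilon$. The finite part is then $P\ln[(1-\zeta)/\zeta]-P'$. With the
polarized kernels of Ref.~\cite{Vog}, and $\Delta\Sigma$ the quark singlet
density,
\begin{align}
 \Delta B_G&=\Delta G+\frac{\alpha_s}{2\pi}
 \big(\Delta C_G\otimes\Delta G+\Delta C_q\otimes\Delta\Sigma\big),
 \label{match}\\
 \Delta C_q&=C_F\Big[(2-\zeta)\ln\frac{1-\zeta}{\zeta}-2(1-\zeta)\Big],
 \nonumber\\
 \Delta C_G&=2N_c\Big\{(2-3\zeta+2\zeta^2)
 \Big(\Big[\frac{\ln(1-\zeta)}{1-\zeta}\Big]_+-\frac{\ln\zeta}{1-\zeta}\Big)
 -2(1-\zeta)\Big\}.\nonumber
\end{align}
Equation~(\ref{match}) is solved for $\Delta G$ by iteration. The only quark
term is the singlet mixing that accompanies any definition of a gluon density.
No separation of polarized quarks from antiquarks is required.

Berger, Gordon and Klasen eliminated the quark densities in favor of the
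deep-inelastic structure functions, in an approximate formula that neglects
annihilation~\cite{BGK}. That formula has an exact lowest-order counterpart,
which needs neither a jet nor the threshold limit. Let $\theta_a$ and $\theta_b$
be the angles between the lepton and the two beams in the pair rest frame, and
let $\theta_{ab}$ be the angle between the beams. Weight each event by
\begin{equation}
 w=5\cos\theta_a\cos\theta_b-2\cos\theta_{ab}.
\end{equation}
By Eq.~(\ref{mom}) this measures $M_c$ times
$\kappa/(\xi_a\xi_b)=4sQ_T^2/(Q^2M_T^2)$. By Eqs.~(\ref{born}) and
(\ref{table}), only Compton scattering with equal helicities contributes at
lowest order. The absence of annihilation here is equivalent to the relations of
Ref.~\cite{Collins}. The spin-averaged Compton cross section is
\[
 \frac{d\hat\sigma}{dQ^2dt}=
 \frac{\alpha^2\alpha_se_q^2Q^2}{9s^3|u|}\,(\xi_c^2+\xi_a^2).
\]
Since $\mathrm{tr}\,W_r=2\xi_r^2$, the moment $M_c$ is obtained by replacing the
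last factor by $\frac12$. Multiplying by $x_ax_b=s/S$ and by the densities, and
integrating over the recoil rapidity, we get
\begin{equation}
 \frac{d\Delta\sigma_w}{dQ^2dQ_T^2dY}=
 \frac{4\alpha^2\alpha_sQ_T^2}{9SM_T^2}\int\frac{dY_J}{s}
 \left[\frac{g_1(x_a)\Delta G(x_b)}{|u|}
 +\frac{\Delta G(x_a)g_1(x_b)}{|t|}\right]+O(\alpha_s^2).
 \label{incl}
\end{equation}
The spin-averaged formula has the same positive kernel, with $F_1$ and $G$ in
place of $g_1$ and $\Delta G$.

In measurements (I) and (II) the quark densities can be eliminated at higher
orders too. The analogue of Eq.~(\ref{fact}) for deep-inelastic scattering has a
single channel. Its hard factor is the squared quark form factor, which is the
same for both helicities. The virtual-photon asymmetry $A_1$ is therefore
$\Delta\mathcal F/\mathcal F$ at leading power. For (I) one takes
$A_1=g_1(N_a)/F_1(N_a)$. For (II) one takes deep-inelastic events at Bjorken
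variable $x_a$ and weights them by $\exp(-\nu Q_{\rm DIS}^2\tau_1^a)$. Here
$\tau_1^a$ is the jet-axis 1-jettiness of Ref.~\cite{KLS}, whose distribution
involves the same beam functions~\cite{KLS,BPSX}. In both cases
\begin{equation}
 P_G=\frac{\mathcal A_{LL}}{A_1}.
 \label{ratio}
\end{equation}
Wherever $A_1\neq0$, the gluon polarization is a ratio of two measurable
asymmetries.

\section{Discussion and Conclusions}

Three moments of the lepton direction suffice to separate the three partonic
channels of lepton-pair production at large $Q_T$, with or without polarized
beams. The reason is that each tree-level helicity amplitude produces a photon
that is transverse to one parton, and loop corrections cannot destroy the
resulting linear independence order by order. The weighted asymmetry determines
the sign and size of the gluon polarization without an assumption of Compton
dominance. It applies in particular to the small-$\Delta G$ case that the
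angle-integrated asymmetry cannot resolve.

Beyond lowest order our results hold at leading power, and they do not amount to
a complete inclusive NNLO calculation. The terms neglected in measurement (I)
include quark-quark scattering. This matters if the gluon moments are smaller
than the quark moments by a factor of order $N_{a,b}$. In measurement (II) the
collinear part of that process is retained, through Eq.~(\ref{match}). We make
no claim for (II) beyond NNLO, where Glauber exchange couples the collinear
sectors~\cite{BHNS}.

If $\sum_fe_f\neq0$, two further contributions appear. One is the two-loop
amplitude with the photon on a closed quark loop, and the other is the square of
the one-loop amplitude for $gg\to\gamma^*g$. Both are of relative order
$\alpha_s^2$, so Eqs.~(\ref{main}) and (\ref{ratio}) hold at NLO for any number
of massless flavors. Annihilation can still be removed at every order in
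Eq.~(\ref{fact}). The two quark charges give two vectors $\bm H_c$, and some
nonzero weight is orthogonal to both. Its leading term in $\alpha_s$ is
orthogonal to $(1,1,0)$. By the linear independence shown above, that term
cannot also be orthogonal to both Compton vectors.

The price of the method is statistical. The weights are not positive, and they
require the full lepton solid angle or a correction for acceptance. For
equal-helicity Compton scattering at tree level, the mean of $w$ is
\[
 \langle w\rangle=\frac{2tu}{(t+u)^2}\,\frac{Q^2}{M_T^2}\le\frac{Q^2}{2M_T^2}.
\]
The method therefore loses power when $Q_T\gg Q$. We have not estimated the
precision attainable in a particular experiment. Jets and prompt photons have
much larger rates, but their asymmetries mix subprocesses in proportions that
depend on the parton densities. In lepton-pair production the decay of the
virtual photon allows those subprocesses to be separated in the data.

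\end{document}
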